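\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{Tr}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\hO}{\widehat{\mathcal{O}}_K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pair}[1]{\langle #1\rangle}
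\renewcommand{\theenumi}{\alph{enumi}}

\title[Hilbert-Speiser and Leopoldt properties]
{The restricted Hilbert-Speiser and Leopoldt properties beyond prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group. Carter conjectured that a
Hilbert-Speiser field of type $G$ is a Leopoldt field of type $G$. Byott,
Carter, Greither and Johnston disproved this, and established a modified
version for $G$ of prime order over many base fields. We show that, for
non-cyclic $G$, both versions hold over every number field unless $G$ is
$C_2^r$ or $C_2^r\times C_3$, and that both fail for these groups. We also
extend the theorem in prime degree to all abelian $p$-groups with $p$ odd
and, over totally real and CM fields, to all cyclic groups of order other
than $4$, $6$ and $12$.
\end{abstract}

\maketitle

\section{Introduction}

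For an abelian extension $L/K$ of number fields with group $G$, write
$\cA_{L/K}=\{x\in K[G]:x\OL\subseteq\OL\}$ for the associated order and
$\ft_{L/K}=\tr_{L/K}(\OL)$ for the trace ideal. One calls $K$
\emph{Hilbert-Speiser of type $G$} if $\OL$ is free over $\OK[G]$ for all
tame $G$-extensions $L/K$, and \emph{Leopoldt of type $G$} if $\OL$ is free
over $\cA_{L/K}$ for all $G$-extensions $L/K$. The second property implies
the first, and $\Q$ has both by Leopoldt's theorem \cite{leopoldt}.
Following \cite{bcgj}, we consider two statements, the first of which is a
conjecture of Carter \cite{carter}.

\smallskip\noindent
HS-L$(K,G)$: if $K$ is Hilbert-Speiser of type $G$, then $K$ is Leopoldt of
type $G$.

\smallskip\noindent
mHS-L$(K,G)$: if $K$ is Hilbert-Speiser of type $G$, then
$\ft_{L/K}^{-1}\OL$ is free over $\cA_{L/K}$ for all $G$-extensions $L/K$.

\smallskip
Byott, Carter, Greither and Johnston gave counterexamples to both statements
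for $G=C_2\times C_2$ and for $G=C_5$. Their positive result is the
following.

\begin{theorem}[{\cite[Theorem 1.10]{bcgj}}]\label{old}
Let $p$ be prime. Then mHS-L$(K,C_p)$ holds if $p\le3$, if $K/\Q$ is
unramified at $p$, if $K$ is totally real, or if $K/\Q$ is Galois.
\end{theorem}

Hilbert-Speiser fields of type $C_p$ have been studied further, for instance
in \cite{ichimura-cm} and \cite{fg}, but we know of no later progress on
these two statements. Our main result treats groups of composite order. Call
$G$ \emph{exceptional} if it is isomorphic to $C_2^r$ or $C_2^r\times C_3$
with $r\ge2$.

\begin{theorem}\label{main}
Let $K$ be a number field and $G$ a finite abelian group. Then mHS-L$(K,G)$
holds in each of the following cases:
\begin{enumerate}
\item $G$ is neither cyclic nor exceptional, and $K$ is arbitrary;
\item $G$ is a cyclic $p$-group and $K/\Q$ is unramified at $p$;
\item $G$ is cyclic of order other than $4$, $6$, $12$, and $K$ is totally
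real or CM;
\item $G$ is a $p$-group with $p$ odd, and $K/\Q$ is Galois;
\item $G$ is arbitrary and $K$ is imaginary quadratic.
\end{enumerate}
In cases (a) and (e), HS-L$(K,G)$ holds as well.
\end{theorem}

Thus, for odd $p$, each of the three conditions on $K$ in Theorem \ref{old}
suffices for every abelian $p$-group. The CM case of (c) adds to Theorem
\ref{old} even for $G=C_p$. None of the exceptional groups can be allowed in
(a):

\begin{theorem}\label{fail}
For every exceptional $G$ there are a Hilbert-Speiser field $K$ of type $G$
and a $G$-extension $L/K$ such that $\OL$ is not locally free over
$\cA_{L/K}$. For $G=C_2^r\times C_3$ one can take $K=\Q(\sqrt5)$.
\end{theorem}

The field $\Q(\sqrt5)$ is Galois, totally real and unramified at $2$ and $3$,
so Theorem \ref{old} does not extend to all abelian groups. We also obtain a
complete answer for non-cyclic groups.

\begin{corollary}
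For a non-cyclic finite abelian group $G$, the following are equivalent:
HS-L$(K,G)$ holds for all $K$; mHS-L$(K,G)$ holds for all $K$; $G$ is not
exceptional.
\end{corollary}

The proof of Theorem \ref{old} uses work of Miyata relating wild extensions
of degree $p$ to tame ones (see \cite[\S3]{bcgj}). We use the next result
instead. It does not assume that $K$ is Hilbert-Speiser.

\begin{proposition}\label{wild}
Let $L/K$ be an abelian extension with group $G$. Suppose that, for each
prime $p$ and each wildly ramified place $v\mid p$ of $K$, the completion
$K_v$ and the inertia group $I$ satisfy one of the following:
\begin{enumerate}
\item $|I|=2$;
\item $K_v/\Q_p$ is unramified and $I$ is cyclic of order $rp^n$ with
$r\mid p-1$;
\item $K_v/\Q_p$ is unramified, $p$ is odd and $I\cong C_p\times C_p$;
\item $K_v=\Q_p$.
\end{enumerate}
Then there is a tame $G$-extension $L'/K$ such that
\[
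\ft_{L/K}^{-1}\OL\cong\cA_{L/K}\otimes_{\OK[G]}\O_{L'}.
\]
\end{proposition}

Local freeness in these situations has been studied in
\cite{berge,johnston,leopoldt}; our concern is the global class. We find it
by factorising wild local resolvends through McCulloh's Stickelberger map
\cite{mcc87}. Tsang \cite{tsang1,tsang2} used this strategy for the square
root of the inverse different.

The other half of the proof consists of restrictions on Hilbert-Speiser
fields. These develop the use of Swan modules and unit ranks in
\cite{grrs,herreng,gj}, and of complex conjugation in
\cite{brinkhuis,ichimura-cm}. In case (a) of Theorem \ref{main} they force
$K$ to be $\Q$ or imaginary quadratic.

\begin{remark}
We do not obtain a full classification for cyclic groups. Some hypothesis on
$K$ is needed there, by the counterexample for $C_5$ in \cite[\S6]{bcgj}. We
also leave open whether the orders $4$, $6$ and $12$ must be excluded in
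Theorem \ref{main}(c).
\end{remark}

\section{Resolvends and Realisable Classes}

Let $m$ be the exponent of $G$. Put $K^{(d)}=K\otimes_\Q\Q(\zeta_d)$, and let
$\sigma_a:\zeta_d\mapsto\zeta_d^a$ act on the second factor. Characters of
$G$ take values in $\Q(\zeta_m)$, which we embed in each algebraic closure
that occurs. We write $x(\chi)$ for the value of $\chi$ on a group ring
element $x$. Define $\pair{\chi,s}\in[0,1)$ by
$\chi(s)=e^{2\pi i\pair{\chi,s}}$, and extend linearly to $s\in\Z[G]$. With
$J$ denoting finite id\`eles and $\hO=\OK\otimes\widehat\Z$, we have
\[
\Cl(\OK[G])=J(K[G])/K[G]^\times\hO[G]^\times .
\]

Let $F$ be a number field or a $p$-adic field, with algebraic closure $F^c$,
absolute Galois group $\Omega_F$ and cyclotomic character $\kappa$. For a
continuous homomorphism $h:\Omega_F\to G$ put
\[
F_h=\{x\in F^c[G]:\tau(x)=xh(\tau)\text{ for all }\tau\in\Omega_F\},\quad
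\O_h=F_h\cap\O_{F^c}[G].
\]
The resolvend map $a\mapsto\sum_s s(a)s^{-1}$ identifies the Galois algebra
attached to $h$ with the $F[G]$-module $F_h$, its ring of integers with
$\O_h$, and its trace with $x\mapsto x(1)$.

Each element of $\cH(F)=(F^c[G]^\times/G)^{\Omega_F}$ is represented in a
unique $F_h$; we say that it \emph{belongs to} $h$. We use the same letter
for a unit and its class modulo $G$. For local $F$ put
$\cU(F)=(\O_{F^c}[G]^\times/G)^{\Omega_F}$. The homomorphisms to which
elements of $\cU(F)$ belong are exactly the unramified ones. Let $\cS(F)$ be
the group of maps $f:G\to F^{c\times}$ with
$\tau(f(s))=f(s^{1/\kappa(\tau)})$. McCulloh's transposed Stickelberger map
is
\[
\Theta:\cS(F)\to\cH(F),\qquad
\Theta(f)(\chi)=\prod_{s\in G}f(s)^{\pair{\chi,s}},
\]
computed with any choice of $m$th roots of the $f(s)$. These constructions
are compatible with automorphisms of $G$ and with inclusions of subgroups.
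For a number field $K$, let $\mathbf U=\prod_v\cU(K_v)$, and let $\mathbf S$
be the restricted product of the $\cS(K_v)$ with respect to the unit-valued
maps.

\begin{theorem}[{McCulloh \cite[\S5 and Theorem 6.17]{mcc87}}]\label{mcc}
If $F$ is local and $h$ is tame, then $\O_h$ has a free generator over
$\O_F[G]$ lying in $\cU(F)\Theta(\cS(F))$. The class of $c\in J(K[G])$ is
that of $\OL$ for some tame $G$-extension $L/K$ if and only if
$c\in\cH(K)\mathbf U\,\Theta(\mathbf S)$.
\end{theorem}

Such classes are called \emph{realisable}, and $K$ is Hilbert-Speiser of type
$G$ precisely when they are all trivial. This property passes to direct
factors of $G$, as one sees by forming composita and taking traces. We shall
not assume that it passes to other quotients.

\begin{lemma}\label{test}
Let $\nu=\sum\nu_s\,(s)\in\Z[G]$ satisfy $\prod s^{\nu_s}=1$. Let $\Gamma_0$
be a subgroup of $\Gamma=(\Z/m\Z)^\times$ fixing $\nu$, and let
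$y\in J(K^{(m)})^{\Gamma_0}$. Then
\[
c_{\nu,y}(\chi)=\prod_{a\in\Gamma/\Gamma_0}\sigma_a^{-1}(y)^{\pair{\chi^a,\nu}}
\]
defines an id\`ele of $K[G]$ lying in $\Theta(\mathbf S)$, so its class is
realisable. Over a local field $F$ the same formula gives an element of
$\Theta(\cS(F))$.
\end{lemma}

\begin{proof}
The exponents are integers and $c_{\nu,y}(\chi^b)=\sigma_bc_{\nu,y}(\chi)$.
We have $c_{\nu,y}=\Theta(f)$ for
$f(s)=\prod_a\sigma_a^{-1}(y)^{\nu_{s^{1/a}}}$.
\end{proof}

We need two choices of $\nu$. First, for $G=\pair g$ and $\nu=(g)+(g^{-1})$
we get the \emph{Swan id\`ele} with value $1$ at the trivial character and
$u$ at all others. Here $u\in J(K)$ can be any norm from $J(K^{(m)})$, and
any id\`ele at all if $m\in\{2,3,4,6\}$.

Secondly, for a prime $p$ and $g,t\in G$ put
\[
\nu(g,t)=\sum_{j=0}^{p-1}\bigl((gt^j)-(t^j)\bigr)-(g^p).
\]
The identity for fractional parts
\begin{equation}\label{dist}
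\sum_{j=0}^{n-1}\{x+j/n\}=\{nx\}+(n-1)/2
\end{equation}
gives
\begin{equation}\label{floor}
\pair{\chi,\nu(g,t)}=
\begin{cases}\lfloor p\pair{\chi,g}\rfloor&\text{if }\chi(t)=1,\\
0&\text{if $\chi(t)$ has order $p$.}\end{cases}
\end{equation}
If $t$ has order $p$ and $g$ has order $d$ modulo $\pair t$, then all
$a\equiv1\pmod d$ fix $\nu(g,t)$, so we may take $y\in J(K^{(d)})$.

For odd $p$, let $\omega$ be the Teichm\"uller character of
$\Delta=(\Z/p\Z)^\times$. The element
$\vartheta=\sum_{a=1}^{p-1}a\sigma_a^{-1}$ acts invertibly on the
$\omega$-eigenspace of any $\Z_p[\Delta]$-module, since
$\omega(\vartheta)\equiv-1\pmod p$.

\section{Local Generators and the Proof of Proposition \ref{wild}}

Let $F$ be a $p$-adic field, and normalise the valuation $w$ on $F^c$ by
$w(p)=1$. Let $\cM$ be the maximal order of $F[G]$. Given $h:\Omega_F\to G$
with trace ideal $\ft$, call $h$ \emph{admissible} if $\ft^{-1}\O_h=\cA x$
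for some order $\cA$ of $F[G]$ and some $x\in\cU(F)\Theta(\cS(F))$. The order
$\cA$ is then the associated order.

If $u\in\cU(F)$ belongs to $h'$, then $\O_{hh'}=u\O_h$. Hence admissibility
depends only on the restriction of $h$ to inertia. It is also preserved on
enlarging $G$. By local class field theory, in proving it we may therefore
assume that $h$ cuts out a totally ramified extension $N/F$ with group $G=I$.

\subsection{Cyclic inertia}

\begin{lemma}\label{cores}
Let $F/\Q_p$ be unramified, let $P$ be cyclic of order $p^n>1$, and let
$h:\Omega_F\to P$. If $p=2$, assume that the induced map to $P/P^2$ is the
Kummer character of a unit. Then some $u\Theta(f)$, with $u\in\cU(F)$ and $f$
unit-valued, belongs to $h$.
\end{lemma}

\begin{proof}
Put $F'=F(\zeta_{p^n})$ and fix a generator $g$ of $P$. For
$y\in\O_{F'}^\times$ there is a unique $f\in\cS(F)$ supported on the
generators with $f(g)=y$. Applying $\tau\in\Omega_F$ to the definition shows
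that $\Theta(f)$ belongs to the composite of the transfer to $\Omega_{F'}$
with the Kummer character of $y$, where $\zeta_{p^n}$ is identified with $g$.
As a character of $F^\times$, this is the Hilbert symbol
$z\mapsto(z,y)_{F'}$. So it suffices to show that $h$ kills each
$z\in\O_F^\times$ which pairs trivially with all $y$. For such a $z$, the
extension $F'(z^{1/p^n})/F'$ is unramified.

Let $E$ be the maximal unramified extension of $F$. The classes in
$E^\times/E^{\times p^n}$ which become trivial in $E(\zeta_{p^n})$ form the
group $H^1((\Z/p^n\Z)^\times,\mu_{p^n})$. This vanishes unless $p=2$ and
$n\ge2$. In that case it has order $2$ and is generated by $(1+i)^{2^n}$,
whose valuation is $2^{n-1}$. As $z$ is a unit, it is a $p^n$th power in $E$,
and its class lies in $H^1(E/F,\mu_{p^n}(E))$. This group vanishes for odd
$p$. For $p=2$ it is generated by $z_0^{2^{n-1}}$, where $z_0$ is a unit and
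$F(\sqrt{z_0})/F$ is unramified quadratic. The hypothesis shows that $h$
kills this element.
\end{proof}

\begin{lemma}\label{cyclic}
In case (b) of Proposition \ref{wild}, $h$ is admissible.
\end{lemma}

\begin{proof}
Write $G=C_r\times P$, and write its characters as $\eta\psi$ accordingly.
Let $N_k$ and $N_k'$ be the subfields of $N$ of degrees $rp^k$ and $p^k$. The
$p$th power map sends $1+p^j\O_F$ onto $1+p^{j+1}\O_F$ for $j\ge1$, except
that for $p=2$, $j=1$ it only maps into this group. Hence, if $\psi$ has
order $p^k>1$, the conductor exponent of $\eta\psi$ is $k+1+\delta$. Here
$\delta\in\{0,1\}$ is independent of $k$, and $\delta=0$ for odd $p$.

By the conductor-discriminant formula, the different of $N_k/N_{k-1}$ has
exponent $rp^k+(p-1-r)+\delta\ge rp^k$, so it is divisible by $p$. Thus
$\O_N$ is stable under the idempotents of all subgroups of $P$. These
generate $\cM$ over $\O_F[G]$. It follows that $\O_N=\cM a$ for some $a$, and
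that $\ft=p^n\O_F$. Let $x$ be the resolvend of $p^{-n}a$.

Choose a generator $s$ of $C_r$ and a uniformiser $\pi$ of $N$ with
$s(\pi)=\zeta_r\pi$. We claim that
\begin{equation}\label{val}
w(x(\eta\psi))=\begin{cases}\pair{\eta,s}&\text{if }\psi=1,\\
(1+\delta-k)/2&\text{if $\psi$ has order $p^k>1$.}\end{cases}
\end{equation}
The norm $\pi_k$ of $\pi$ to $N_k$ also satisfies $s(\pi_k)=\zeta_r\pi_k$, as
$p\equiv1\pmod r$. So the $\eta$-component of $\O_{N_k}$ is
$\pi_k^{r\pair{\eta,s}}\O_{N_k'}$. This lattice is also generated, over the
maximal order of $F[P_k]$ with $P_k=\Gal(N_k/N_0)$, by an element with
resolvents $p^kx(\eta\psi)/r$. The group ring $\O_F[P_k]$ has colength
$(p^k-1)/(p-1)$ in that order. Computing $w(\det(\tau b_j)_{\tau\in P_k,j})$
for a basis $(b_j)$ of the lattice in these two ways gives
\[
\pair{\eta,s}+\frac12\sum_{j=1}^k\varphi(p^j)(j+1+\delta)
=\sum_{\psi^{p^k}=1}\bigl(k+w(x(\eta\psi))\bigr)-\frac{p^k-1}{p-1}.
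\]
Characters $\psi$ of the same order are conjugate over $F$, so taking
differences in $k$ proves (\ref{val}).

Choose $f_0\in\cS(F)$ supported on $P\setminus\{1\}$, with $f_0(t)^{-1}$ a
uniformiser of $F(\zeta_{|t|})$. Each subgroup of $P$ on which $\psi$ is
non-trivial contributes $-1/2$ to the valuation of $\Theta(f_0)$ at $\psi$,
so
\begin{equation}\label{f0}
w(\Theta(f_0)(\eta\psi))=-k/2\quad\text{if $\psi$ has order $p^k$.}
\end{equation}
Choose $f_1$ supported on the elements $st$ with $\pair t=P$, its values
being uniformisers of $F(\zeta_{p^n})$. Then $w(\Theta(f_1)(\eta\psi))$ is
the mean of $\pair{\eta\psi,st}$ over these $t$. This is $\pair{\eta,s}$ for
$\psi=1$. Otherwise it is $1/2$, by (\ref{dist}) and $p\equiv1\pmod r$. Hence
$x'=x/\Theta(f_0f_1^{1+\delta})$ has unit values.

It follows that the $C_r$-part of the homomorphism to which $x'$ belongs is
unramified, and that Lemma \ref{cores} applies to its $P$-part. So
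$x'=zu\Theta(f)$, where $z\in F[G]$ has unit values. Then $z\in\cM^\times$,
and $x/z$ is the required generator.
\end{proof}

\subsection{Inertia of type $C_p\times C_p$}

\begin{lemma}\label{AS}
Let $F/\Q_p$ be unramified with residue field $k$ of order $q$, and let
$N=F(\theta)$ with $\theta^q-\theta=1/p$. Then $N/F$ is a totally and weakly
ramified Galois extension with group $\{g_t:t\in k\}\cong k$. If $\fP$ is the
maximal ideal of $\O_N$, then
\[
\sum_{t\in k}g_t(a)g_{jt}(b)\in\fP^{1-q}\qquad
(a,b\in\fP^{1-q},\ j\in\F_p^\times).
\]
\end{lemma}

\begin{proof}
The extension is totally ramified of degree $q$, with uniformiser
$\pi=1/\theta$. Let $T:k\to\O_F$ be the Teichm\"uller lift, and let
$\cR=\O_N[\pi T]$, a closed subring of $\mathrm{Map}(k,\O_N)$. As
$1,T,\dots,T^{q-1}$ span the latter ring, $\cR$ contains every map with
values in $p\O_N$. Moreover, $\cR$ is stable under $t\mapsto jt$, and
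$\sum_t\phi(t)\in\fP^{q-1}$ for all $\phi\in\cR$.

The element $\theta+T(t)+\phi(t)$ is a root of $X^q-X-1/p$ for every $t$
exactly when
\[
\phi=(T+\phi)^q-T+\sum_{0<l<q}\binom ql\theta^q(\pi T+\pi\phi)^l .
\]
The coefficients $\binom ql\theta^q$ are integral, and
$(T+\phi)^q-T\equiv\phi^q\pmod p$. So the right side is a contraction of
$\cR\cap\mathrm{Map}(k,\fP)$ into itself. Its fixed point $\phi$ gives $q$
automorphisms with $g_t(\theta)\equiv\theta+T(t)\pmod\fP$, which proves the
first assertion. The map $t\mapsto g_t(\pi)/\pi$ equals
$(1+\pi T+\pi\phi)^{-1}$, a unit of $\cR$. Hence $t\mapsto g_t(a)$ lies in
$\pi^{1-q}\cR$, and the sum lies in $\pi^{2-2q}\fP^{q-1}$.
\end{proof}

Since $N/F$ is weakly ramified, $\fP$ is free over the group ring by a
theorem of Ullom; see \cite[Theorem 1.1]{johnston}.

\begin{lemma}\label{pp}
In case (c) of Proposition \ref{wild}, $h$ is admissible.
\end{lemma}

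\begin{proof}
Take $N$ as in Lemma \ref{AS}, with group $V$ and homomorphism $h_0$. Let
$x_0$ be the resolvend of a generator of $\fP^{1-q}=p^{-1}\fP$ over
$\O_F[V]$. The trace of a free module is its fixed submodule, so $x_0(1)$ is
a unit. Write $[j]$ for the automorphism $s\mapsto s^j$. Then $x_0^{[j]}$
generates the module of elements of $F_{h_0^j}$ with coefficients in
$\fP^{1-q}$. By Lemma \ref{AS}, $x_0x_0^{[j]}$ is an $\O_F[V]$-multiple of
$x_0^{[j+1]}$ for $1\le j\le p-2$, and lies in $\O_F[V]$ for $j=p-1$. The
multipliers have unit augmentation, so they are units.

As $\O_F^\times/\O_F^{\times p}$ has order $q$, we may assume that $h$ is the
composite of $h_0$ with a surjection $V\to G$. Let $N'$ be the corresponding
subfield, and $\fP'$ its maximal ideal. The image $x$ of $x_0$ generates
$p^{-1}\fP'$, and
\begin{equation}\label{pure}
x^{[j]}\equiv x^j\quad(1\le j<p),\qquad x^p\equiv1\pmod{\O_F[G]^\times}.
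\end{equation}
From $\O_{N'}=\O_F+\fP'$ we get $\ft=p\O_F$ and $\ft^{-1}\O_h=\cA x$, where
$\cA=\O_F[G]+\O_F\,p^{-1}\sum_{s\in G}s$.

Let $Z$ be the image of $\cM^\times$ in $\cH(F)/\cU(F)\Theta(\cS(F))$. It is
a finite group on which $\Delta$ acts through the $[j]$. Since $x$ has unit
values, Lemma \ref{cores}, applied to two cyclic factors of $G$, shows that
the class of $x$ lies in $Z$. By (\ref{pure}) it lies in the
$\omega$-eigenspace of the $p$-part of $Z$. Now $\cM$ is the product of
$\O_F$ and one copy of $\O_{F(\zeta_p)}$ for each subgroup $\pair t$ of order
$p$. If $G=\pair{g,t}$, then $c_{\nu(g,t),y}$ has component $y^\vartheta$ in
that copy and $1$ elsewhere. So this eigenspace is trivial, and
$x\in\cU(F)\Theta(\cS(F))$.
\end{proof}

\subsection{The base field $\Q_p$}

\begin{lemma}\label{Qp}
If $F=\Q_p$, then every $h$ is admissible.
\end{lemma}

\begin{proof}
Lemma \ref{cyclic} covers the cyclic quotients of $\Z_p^\times$. So we may
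take $p=2$ and $N=\Q_2(\zeta_{2^n})$ with $n\ge3$. Then $G=P\times\pair t$,
where $P=\pair{\sigma_5}$ and $t=\sigma_{-1}$. Let $\eta$ be the character of
conductor $4$, and let $\psi$ run over the characters trivial on $t$.

As in Leopoldt's theorem, $\O_N=\Z_2\oplus\bigoplus_{k=2}^n
\Z_2[G]\zeta_{2^k}$, and the $k$th summand involves exactly the characters of
conductor $2^k$. Thus $a=1+\sum_{k=2}^n\zeta_{2^k}$ generates $\O_N$ over its
associated order $\cA$. An element $z\in F[G]$ with unit values lies in
$\cA^\times$ provided that $z(\psi\eta)=\pm z(\psi)$ for all $\psi$ of order
at least $4$. Indeed, the condition is $z(\psi\eta)\equiv z(\psi)\pmod2$ for
all $\psi$, and this is automatic when $\psi^2=1$.

We have $\ft=2^{n-1}\Z_2$. The resolvend $x$ of $2^{1-n}a$ satisfies
$x(1)=1$, $x(\eta)=i$ and
\[
x(\chi)=2^{1-k}\sum_{b\in(\Z/2^k\Z)^\times}\chi(b)^{-1}\zeta_{2^k}^b
\]
for $\chi$ of conductor $2^k\ge8$. The Gauss sum times a conjugate of itself
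is $2^k$, so $w(x(\chi))=1-k/2$. If $k\ge4$, the substitution
$b\mapsto(1+2^{k-2})b$ shows that one of the two subsums over
$b\equiv\pm1\pmod4$ vanishes. Hence $x(\psi\eta)=\pm x(\psi)$ when $\psi$ has
order at least $4$.

Extend the map $f_0$ of (\ref{f0}) by $f_0(t)=-1$. Then $x/\Theta(f_0)$ has
unit values, and its value at $\eta$ is $\pm1$. Lemma \ref{cores} gives $u$
and $f$ for the group $P$ such that $z=x/(u\Theta(f_0f))$ lies in $F[G]$.
This element has unit values, and $z(\psi\eta)=\pm i\,z(\psi)$ when $\psi$
has order at least $4$.

To remove the factor $i$, take $g\in P$ of order $d\ge4$ and put
$c_g=c_{\nu(g,t),\zeta_d}$. By (\ref{floor}), $c_g(\psi\eta)=1$ always, and
$c_g(\psi)=1$ if $\psi(g)=\pm1$. If $\psi(g)$ has order $2^j\ge4$, then
$c_g(\psi)$ is a primitive $2^j$th root of unity raised to the power
$\sum b^{-1}$, where $b$ runs over the odd integers between $2^{j-1}$ and
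$2^j$. This is $\pm i$ for $j=2$. It is $\pm1$ for $j\ge3$, because the sum
then vanishes modulo $2^{j-1}$. Multiplying $z$ by one $c_g$ for each order
$d\ge4$ therefore gives an element $z'\in\cA^\times$, and $x/z'$ is the
required generator.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wild}]
In case (a) the local ring of integers is free over its associated order (see
\cite[Theorem 4.1]{bcgj}). Scale a generator $x$ of $\ft^{-1}\O_h$ so that
$x(1)=1$. Then $x=\Theta(f)$ with $f(t)=x(\eta)^2$, where $t$ and $\eta$ are
the non-trivial element and character of $I$. Together with Theorem \ref{mcc}
and Lemmas \ref{cyclic}, \ref{pp} and \ref{Qp}, this shows that $L/K$ is
admissible at every finite place $v$, with generator $x_v$ say.

Let $b$ be the resolvend of a normal basis generator of $L/K$. We may take
$x_v=b\in\cU(K_v)$ for almost all $v$. Then $(x_v/b)_v$ is an id\`ele of
$K[G]$ lying in $\cH(K)\mathbf U\,\Theta(\mathbf S)$. By Theorem \ref{mcc},
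the lattice $X$ with completions $\O_{K_v}[G]x_v$ is isomorphic to $\O_{L'}$
for some tame $L'/K$. Finally,
$\cA_{L/K}\otimes_{\OK[G]}X\cong\cA_{L/K}X=\ft_{L/K}^{-1}\OL$.
\end{proof}

\section{Obstructions from Ray Class Groups}

In this section and the next, $K$ is Hilbert-Speiser of type $G$, so every
$c_{\nu,y}$ has trivial class. Write $n=[K:\Q]=r_1+2r_2$ and $\O_v=\O_{K_v}$.
For an odd prime $p$, put $\delta=1$ if $K$ contains a primitive $p$th root
of unity, and $\delta=0$ otherwise.

\begin{proposition}\label{odd}
Suppose that $p$ is odd and the Sylow $p$-subgroup of $G$ is not cyclic. Then
$K$ is $\Q$ or imaginary quadratic. If that subgroup has exponent $p$, then
$\delta=0$.
\end{proposition}

\begin{proof}
We may assume that $G=\pair g\times\pair t$ is a $p$-group. Put $M=K^{(p)}$,
$B=\OK\otimes\Z[\zeta_p]$, $\lambda=\zeta_p-1$ and
\[
C=J(M)\big/M^\times\{u\in\widehat B^\times:u\equiv1\bmod\lambda^2\}.
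\]
Let $\chi$ and $\psi$ send $(g,t)$ to $(\zeta_p,1)$ and $(1,\zeta_p)$. For
$z\in\O_v[G]$ we have $z(\chi)z(\psi)\equiv z(1)z(\chi\psi)\pmod{\lambda^2}$.
So $c\mapsto c(\chi)c(\psi)/(c(1)c(\chi\psi))$ induces a map
$\Cl(\OK[G])\to C$. By (\ref{floor}) it sends $c_{\nu(g,t),y}$ to
$N(y)^\vartheta$, where $N$ is the norm from $K^{(m)}$ to $M$.

Consequently the $\omega$-eigenspace $C_\omega$ of $C\otimes\Z_p$ is a
quotient of that of $J(M)/M^\times NJ(K^{(m)})$. By class field theory, the
latter $\Delta$-module is induced from the cyclic group
$\Gal(K(\zeta_m)/K(\zeta_p))$ with trivial action of $\Gal(K(\zeta_p)/K)$.
Hence $C_\omega$ needs at most $\delta$ generators, and it vanishes if $m=p$.

The group $C$ contains $(B/\lambda^2)^\times/\mathrm{im}(B^\times)$, and
$\Delta$ acts through $\omega$ on the subgroup $1+\lambda(\OK/p)$ of
$(B/\lambda^2)^\times$, which has rank $n$. By Dirichlet's theorem, the
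$\omega$-eigenspace of $B^\times\otimes\Z_p$ has rank $r_2-\delta$, and its
torsion subgroup is cyclic. Thus $n\le r_2+1$, and $n\le r_2+1-\delta$ if
$m=p$.
\end{proof}

\begin{proposition}\label{even}
Suppose that the Sylow $2$-subgroup of $G$ is not cyclic. If it has exponent
$2$, then $K$ is totally real. Otherwise $n\le2$.
\end{proposition}

\begin{proof}
We may assume that $G=\pair g\times\pair t$ is a $2$-group, with $g$ of order
$m$. For $z\in\O_v[G]$ we have $\prod_{\chi^2=1}z(\chi)\equiv z(1)^4\pmod4$.
So $c\mapsto\prod_{\chi^2=1}c(\chi)/c(1)^4$ maps $\Cl(\OK[G])$ to the ray
class group $\Cl_4(\OK)$ modulo $4\OK$. It sends $c_{\nu(g,t),y}$ to the norm
of $y$ from $K^{(m)}$, so $\Cl_4(\OK)$ is a quotient of
$\Gal(K(\zeta_m)/K)$. On the other hand, $(\OK/4)^\times$ has $2$-rank at
least $n$, so $\Cl_4(\OK)$ has $2$-rank at least $n-(r_1+r_2)=r_2$. Hence
$r_2=0$ if $m=2$, and $r_2\le1$ if $i\in K$.

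Now let $m\ge4$ and $i\notin K$. Put $M=K(i)$, $B=\OK[i]$ and
\[
C=J(M)\big/M^\times\{u\in\widehat B^\times:u\equiv1\bmod2\}.
\]
Let $\chi$ and $\eta$ send $(g,t)$ to $(i,1)$ and $(1,-1)$. Then
$c\mapsto c(\chi)/c(\chi\eta)$ maps $\Cl(\OK[G])$ to $C$, and sends
$c_{\nu(g,t),y}$ to the conjugate of the norm of $y$ to $M$. So $C$ is a
quotient of the cyclic group $\Gal(K(\zeta_m)/M)$. It contains
$(B/2)^\times/\mathrm{im}(B^\times)$, and
$(B/2)^\times\cong(\OK/2)^\times\times(\OK/2)$.

If all $v\mid2$ have even ramification index, then $(B/2)^\times$ has
$2$-rank $3n/2$. As $B^\times$ is generated by $n$ elements, $3n/2\le n+1$.

Otherwise, some $v\mid2$ is tame over $\Q$ and some $b\in\O_v$ has odd trace.
The norm of $1+2bi$ to $\Q_2$ is then $5$ modulo $8$. So the Artin symbol of
$1+2bi$ generates $\Gal(K(\zeta_m)/M)$, and $C=1$. Thus $B^\times/\OK^\times$
maps onto $\OK/2$. But it embeds in the group of units of $M$ of relative
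norm $1$, which has rank $r_2$ and cyclic torsion. Hence $n\le r_2+1$.
\end{proof}

\begin{proposition}\label{ram}
Let $G$ be a cyclic $p$-group of order at least $p^2$, with $p$ odd. If $K$
is totally imaginary, then some $v\mid p$ is unramified over $\Q$.
\end{proposition}

\begin{proof}
For $v\mid p$, let $W_v\subseteq\O_v^\times$ be generated by the $p$th powers
and the elements $1+pb^p$ with $b\in\O_v$. It contains $1+p^2\O_v$. For
$v\nmid p$ put $W_v=\O_v^\times$.

We claim that the norm of a unit $z=\sum z_ss$ of $\O_v[C_{p^2}]$ lies in
$W_v$. Its norm to $\O_v[C_p]$ is congruent modulo $p$ to $z'=\sum z_s^ps^p$.
All traces from $\O_v[C_p]$ are divisible by $p$, so the norms of $z$ and
$z'$ to $\O_v$ agree modulo $p^2$. The norm of $z'$ is $z'(1)^p+pb'$, where
$b'$ is an integer polynomial in the $z_s^p$ and hence a $p$th power modulo
$p$. This proves the claim.

Thus $c\mapsto\prod_{\chi^{p^2}=1}c(\chi)$ maps $\Cl(\OK[G])$ to
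$C=J(K)/K^\times\prod_vW_v$. The Swan id\`ele of $u$ goes to $u^{p^2-1}$, so
the $p$-part of $C$ is a quotient of $\Gal(K(\zeta_m)/K)$, and is cyclic. It
is trivial if some $v\mid p$ is tame over $\Q$. Indeed, if $b\in\O_v$ has
unit trace, then the Artin symbol of $1+pb^p$ generates the $p$-part of
$(\Z/m\Z)^\times$.

Let $e_v$ and $f_v$ be the absolute ramification index and residue degree.
The group $\O_v^\times/\O_v^{\times p}$ has rank at least $e_vf_v+\delta$.
The image of $W_v$ in it has rank at most $f_v\lceil e_v/p\rceil$, the
dimension of the space of $p$th powers in $\O_v/p$. So the $p$-rank of $C$ is
at least
\[
\sum_{v\mid p}f_v\bigl(e_v-\lceil e_v/p\rceil\bigr)+\delta-(n/2-1+\delta).
\]
If all $e_v\ge2$, the sum is at least $n/2$ and this bound is at least $1$.
Hence $p$ divides every $e_v$. But then the sum is at least $2n/3$ and the
bound exceeds $1$, a contradiction.
\end{proof}

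\section{Totally Real and CM Fields}

Assume now also that $K$ is totally real or CM, with maximal real subfield
$K^+$ and group of roots of unity $\mu_K$. Let $x\mapsto\bar x$ act on $K[G]$
by complex conjugation on $K$ and inversion on $G$. Part (a) below is a
variant of Higman's theorem on torsion units in group rings.

\begin{lemma}\label{higman}
Let $H\ne1$ be a subgroup of $G$, and put $\Sigma_H=\sum_{s\in H}s$.
\begin{enumerate}
\item If $z\in\OK[G]$ and $z(\chi)$ has finite order whenever $\chi(H)\ne1$,
then $z$ is congruent modulo $\Sigma_H$ to an element of $\mu_KG$.
\item Let $c\in J(K[G])$ have unit values and trivial class, with $c(\chi)=1$
whenever $\chi(H)\ne1$. Let $c'$ be its image in $J(K[G/H])$. Then
\[
\xi\,c'/\overline{c'}\in1+|H|\,\hO[G/H]
\]
for some $\xi\in K[G/H]^\times$ of finite order. If
$c'/\overline{c'}\in\hO[G/H]^\times$, then $\xi\in\mu_K\cdot(G/H)$.
\end{enumerate}
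\end{lemma}

\begin{proof}
(a) In each complex embedding, Parseval's formula gives
$\sum|z_s-z_{s'}|^2=|H|-1$, where the sum is over unordered pairs in a common
coset of $H$. Average over the embeddings. A non-zero difference contributes
at least $1$, with equality only for a root of unity. So $z$ is constant on
each coset, apart from one coefficient which differs from the rest of its
coset by a root of unity.

(b) Write $c=xu$ with $x\in K[G]^\times$ and $u\in\hO[G]^\times$. The values
of $x$ are units, so $\bar x/x$ has finite order by Kronecker's theorem. It
agrees with $u/\bar u$ modulo $\Sigma_H$, so it is represented modulo
$\Sigma_H$ by an element of $\OK[G]$. By (a),
$u/\bar u\in\mu_KG\,(1+\Sigma_H\hO[G])$. Now pass to $G/H$. Under the last
hypothesis $\xi$ is integral with $\sum|\xi_s|^2=1$, so
$\xi\in\mu_K\cdot(G/H)$.
\end{proof}

Let $u\in\hO^\times$ be a norm from $J(K^{(m)})$, or be arbitrary if
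$m\in\{2,3,4,6\}$. Take a cyclic direct factor of $G$ of order $m$, divide
its Swan id\`ele by the scalar $u$, and apply (b) with $H$ the whole factor.
This gives
\begin{equation}\label{swan}
u/\bar u\equiv\zeta\pmod m\quad\text{for some }\zeta\in\mu_K .
\end{equation}

\begin{proposition}\label{real}
Suppose that $G$ has a subgroup $H$ of prime order $p$ such that $G/H$ has an
element of order $d$, where
\begin{enumerate}
\item $p$ and $d$ are odd primes, possibly equal; or
\item $p=2$ and $d\ge5$ is prime; or
\item $p=2$ and $d=4$.
\end{enumerate}
Then $K^+=\Q$. In case (c), moreover, $2$ is unramified in $K$.
\end{proposition}

\begin{proof}
Let $H=\pair t$, and let $g$ generate a subgroup $D$ of order $d$ in $G/H$.
Apply Lemma \ref{higman}(b) to $c=c_{\nu(g,t),y}$, where $y$ is a unit of
$\OK\otimes\Z_p\otimes\Z[\zeta_d]$, viewed as an id\`ele. By (\ref{floor}),
$c'$ is supported on $D$ and $c'(1)=1$. So if $c'/\overline{c'}$ is a unit of
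$\hO[D]$, then
\begin{equation}\label{cong}
c'/\overline{c'}\equiv s\pmod p\quad\text{for some }s\in D.
\end{equation}

Suppose first that $d$ is prime. Take $y$ with coefficients in $K^+$, and
take $y\equiv1\pmod{\zeta_p-1}$ if $d=p$. Then $c'\in\hO[D]^\times$, and
(\ref{cong}) gives
\begin{equation}\label{beta}
y^\beta\in\pair{\zeta_d}\quad\text{in }(\O_{K^+}/p)\otimes\Z[\zeta_d],
\end{equation}
where $\beta=\sum_{a=1}^{d-1}\beta_a\sigma_a^{-1}$ and
$\beta_a=\lfloor pa/d\rfloor-\lfloor p(d-a)/d\rfloor$. If $d=p$, put
$\lambda=\zeta_p-1$ and $y=1+b\lambda$. Then
$y^\beta\equiv1-2b\lambda\pmod{\lambda^2}$. So every $b\in\O_{K^+}/p$ lies in
$\F_p$, and $K^+=\Q$.

Next let $d\ne p$. Then $\beta_a=2\lfloor pa/d\rfloor-(p-1)$, so
$|\beta_a|\le p-1$ and $\beta_1\ne0$. If $\O_{K^+}/p$ contained an element
$b\ne0$ with $b^2=0$, then $(1+b\zeta_d)^\beta$ would have order $p$,
contrary to (\ref{beta}). Hence $p$ is unramified in $K^+$.

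Let $\F_Q$ be a residue field of $K^+$ above $p$, and let $l$ be the order of
$Q$ modulo $d$. Let $\gamma$ generate $\F_{Q^l}^\times$, and put
$\rho=\gamma^{(Q^l-1)/d}$. An element of $\F_Q\otimes\Z[\zeta_d]$ is given by
its values under the maps $\zeta_d\mapsto\rho^b$, for
$b\in(\Z/d\Z)^\times$. Choose $y$ to have value $\gamma^{Q^j}$ at $b=Q^j$,
value $1$ at all other $b$, and to be $1$ at the other primes above $p$. The
value of $y^\beta$ at $b$ is $\gamma^{(Q^l-1)T_b}$, where
\[
T_b=\frac1{Q^l-1}\sum_{j=0}^{l-1}\beta_{bQ^{-j}}Q^j .
\]
So (\ref{beta}) gives an integer $k$ with $y^\beta=\zeta_d^k$ and
$T_b\equiv kb/d\pmod\Z$ for all $b$.

If $Q\ge p^2$, then $|T_b|\le1/(p+1)<(d-1)/(2d)$ in both (a) and (b). This
forces $d\mid k$, and hence $T_1=0$. Then $Q\mid\beta_1$, which is
impossible. So $Q=p$. Now the sum telescopes to $T_b=2\{pb/d\}-1$, which is
not an integer. Thus $\zeta_d^k\ne1$, and there can be no other prime above
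$p$. Hence $K^+=\Q$.

In case (c), take $b\in\OK$ with $\bar b\equiv b\pmod2$, and put
$y=1-b-b\zeta_4$. At $2$, the id\`ele $c'$ has the same values as
$x=1-b+bg$, except at $g\mapsto-1$. There the ratio is $z=1+2b^2/(1-2b)$. As
$z/\bar z\equiv1\pmod8$, the element $c'/\overline{c'}$ is integral and
congruent to $x/\bar x$ modulo $2$. By (\ref{cong}),
\[
1-b+bg\equiv s\,(1-b+bg^{-1})\pmod2 .
\]
Comparing coefficients gives $b\equiv0$ or $1\pmod2$. This applies to all
$b\in\O_{K^+}$, so $K^+=\Q$. If $K$ were quadratic and ramified at $2$, it
would apply to all $b\in\OK$, which is absurd.
\end{proof}

\begin{proposition}\label{imag}
Let $K$ be imaginary quadratic, and let $p$ divide $|G|$. Then the primes of
$K$ above $p$ are principal, and one of the following holds:
\begin{enumerate}
\item $p$ splits in $K$;
\item $p$ is odd and inert, and $G$ has exponent $p$;
\item $p=2$ is inert, and $G$ is a cyclic $2$-group;
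\item $p=2$ is ramified, and $4\nmid|G|$;
\item $K=\Q(\sqrt{-3})$ and $G=C_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=\Q(\sqrt D)$ with $D$ squarefree, and suppose that there is a single
place $v$ above $p$. By local class field theory, every $u\in\O_v^\times$
with $u\bar u=1$ is a norm from $J(K^{(m)})$. So (\ref{swan}) applies to it,
with $u/\bar u=u^2$. Note that $\zeta\in\mu_K$ equals $1$ if it is congruent
to $1$ modulo an integer greater than $2$, and equals $\pm1$ if
$\zeta\equiv1\pmod2$.

Let $p$ be odd. Taking $u=\exp(p\sqrt D)$ shows that $p^2\nmid m$. There is a
$u$ of norm $1$ whose order modulo $p$ is $p+1$ if $p$ is inert, and $p$ if
$p$ is ramified. If $m\ne p$, then $\zeta\equiv1\pmod{m/p}$. This forces
$\zeta=-1$, $m=6$, and $p=3$ to be inert. But for $m=6$ we may take a $u$
generating $\F_9^\times$, which contradicts (\ref{swan}). So $m=p$. If $p$ is
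ramified, then $p$ divides $|\mu_K|$, and Proposition \ref{odd} gives (e).

Let $p=2$ be inert. Taking $u$ of order $3$ shows that $G$ is a $2$-group.
Suppose that it is not cyclic. We may assume that it has rank $2$, with
$2$-torsion subgroup $\pair{g,t}$. Put $y=\sqrt{-3}\in\O_v^\times$. The
id\`ele $c=c_{\nu(g,t),y}$ has value $y$ at $|G|/4$ characters, none of them
a square, and value $1$ elsewhere. As its class is trivial, there is an
$x\in K[G]$ with unit values such that $z=xc_v\in\O_v[G]^\times$. We use
Taylor's group logarithm \cite{taylor}. Let $\Phi$ act by the Frobenius
$\phi$ on $K_v$ and by squaring on $G$. Since $z^2\equiv\Phi(z)\pmod2$, the
element $\frac12\log(z^2/\Phi(z))$ lies in $\O_v[G]$. Its coefficient at the
identity is
\[
\frac1{|G|}\log\prod_\chi z(\chi)
-\frac1{2|G|}\,\phi\Bigl(\log\prod_\chi z(\chi^2)\Bigr)=\frac14\log y,
\]
because $\prod x(\chi)$ and $\prod x(\chi^2)$ lie in $\OK^\times=\mu_K$. But
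$\log y$ is twice a unit. This contradiction gives (c).

Let $p=2$ be ramified, and suppose that $4$ divides $|G|$. By Propositions
\ref{even} and \ref{real}, we may assume that $G=C_4$. Then every Swan
id\`ele has trivial class. If $K\ne\Q(i)$, the characters of order at most
$2$ give $u\equiv\pm1\pmod2$ for all $u\in\O_v^\times$, which is false. If
$K=\Q(i)$, the units of the maximal order of $K[G]$ have finite order, so
Lemma \ref{higman}(a) shows that every $u$ is congruent modulo $4$ to a root
of unity. This fails for $u=1+2i$, and (d) follows.

It remains to prove principality. Suppose that $G$ has a direct factor
$C_{2^a}$ with $a\ge1$. Evaluating Swan id\`eles at the quadratic character
shows that norms of ideals from $K^{(2^a)}$ are principal. Either $a=1$, or
$2$ is unramified in $K$ and $K(\zeta_{2^a})/K$ is totally ramified above
$2$. In both cases $K$ has class number $1$.

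Now let $|G|$ be odd. Only case (a) needs an argument, and we may assume that
$G$ is a cyclic $p$-group. By \cite{mcc83}, the realisable classes for $C_p$
are obtained by applying the Stickelberger ideal to the kernel of
augmentation. So they are generated by the classes of the $c_{\nu,y}$ with
$y\in J(K^{(p)})$. Such a class is trivial if $y$ is a principal id\`ele, or
a principal unit of $\Q_p(\zeta_p)$ at a place above $p$. It is also trivial
if $y$ is a norm from $K^{(m)}$, since $\nu$ lifts to an element of $\Z[G]$
as in Lemma \ref{test}. These three kinds of $y$ generate $J(K^{(p)})$,
because $K^{(m)}/K^{(p)}$ is a $p$-extension totally ramified above $p$. So
$K$ is Hilbert-Speiser of type $C_p$. By a theorem of Ichimura
\cite{ichimura-h}, an imaginary quadratic field with this property has class
number $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $K$ be Hilbert-Speiser of type $G\ne1$. By Leopoldt's theorem we may
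assume that $K\ne\Q$. Whenever Proposition \ref{wild} applies to $L/K$, the
module $\ft_{L/K}^{-1}\OL$ is free over $\cA_{L/K}$. This proves case (b).

\smallskip\noindent\emph{Case (e).}
In the first four cases of Proposition \ref{imag}, the places above $p$
satisfy the hypothesis of Proposition \ref{wild}, because the inertia group
is a quotient of $\O_v^\times$. The fifth case is covered by Theorem
\ref{old}. This proves mHS-L$(K,G)$. The ideal $\ft_{L/K}$ involves only
primes dividing $|G|$, so it is principal, and HS-L$(K,G)$ follows.

\smallskip\noindent\emph{Case (a).}
It suffices to show that $K$ is imaginary quadratic. If a Sylow subgroup of
odd order is not cyclic, this is Proposition \ref{odd}. Otherwise the Sylow
$2$-subgroup is not cyclic. If its exponent is at least $4$, then
$[K:\Q]=2$ by Proposition \ref{even}, and $K^+=\Q$ by Proposition
\ref{real}(c). If its exponent is $2$, then $K$ is totally real. As $G$ is
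not exceptional, $|G|$ is then divisible by $9$ or by a prime greater than
$3$. Proposition \ref{real} gives $K=\Q$, which we have excluded.

\smallskip\noindent\emph{Case (c).}
By (e) we may assume that $K^+\ne\Q$. Proposition \ref{real} shows that $|G|$
is a prime $p$. By Theorem \ref{old}, we may assume that $p\ge5$ and that $K$
is CM. Suppose that a prime $\fp\mid p$ has absolute ramification index
$e\ge4$. The group $(1+\fp^{e-3})/(1+\fp^e)$ has exponent $p$. Local units
$u\equiv1\pmod{\fp^{e-3}}$ are $(p-1)$th powers, so (\ref{swan}) applies to
them. Hence the elements $u/\bar u$ form a cyclic group modulo $p$. This is
false if $\bar\fp\ne\fp$. It is also false if $\bar\fp=\fp$, since
conjugation then acts non-trivially on both $\fp^{e-3}/\fp^{e-2}$ and
$\fp^{e-1}/\fp^e$; here $e$ is even if $\fp$ ramifies over $K^+$. So $e\le3$
for all $\fp\mid p$. For such $e$, the calculation in \cite[\S5]{bcgj} shows
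that $\OL$ is locally free over $\cA_{L/K}$ for every $C_p$-extension $L/K$.
This implies mHS-L$(K,C_p)$ by \cite[Proposition 1.8]{bcgj}.

\smallskip\noindent\emph{Case (d).}
By (a), (c) and Theorem \ref{old}, we may assume that $G$ is cyclic of order
at least $p^2$ and that $K$ is totally imaginary. As $K/\Q$ is Galois,
Proposition \ref{ram} shows that it is unramified at $p$. Now apply (b).
\qed

\section{Counterexamples for the Exceptional Groups}

We now prove Theorem \ref{fail}. For the failure of local freeness, it is
enough to find an extension of some $K_v$ whose group is a direct factor of
$G$ and whose valuation ring is not free over its associated order. Indeed,
$G$ has exponent $2$ or $6$, so by the Grunwald-Wang theorem this extension
is a completion of a $G$-extension $L/K$. A local generator of $\OL$ would
project to a generator for the direct factor.

\subsection{The groups $C_2^r$}

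Let $K$ be one of the cubic fields of \cite[Corollary 1.7]{bcgj}. It is shown
in \cite[\S2]{bcgj} that $\Cl_4(\OK)=1$ and that a suitable local extension
with group $C_2\times C_2$ exists. Since $\Cl_4(\OK)=1$, each odd prime ideal
has a generator congruent to $1$ modulo $4$, and $\OK^\times$ maps onto
$(\OK/4)^\times$. So any tame $C_2^r$-extension lies in a compositum of
independent fields $K(\sqrt{a_j})$, where the $a_j\equiv1\pmod4$ are pairwise
coprime units or prime elements. These fields have coprime discriminants and
normal integral bases generated by $(1+\sqrt{a_j})/2$. Hence the compositum
and its subextensions have normal integral bases, and $K$ is Hilbert-Speiser
of type $C_2^r$.

\subsection{The groups $C_2^r\times C_3$}

Let $K=\Q(\sqrt5)$ and $\epsilon=(1+\sqrt5)/2$. Both $K$ and $K(\zeta_3)$
have class number $1$. So $\Cl(\OK[G])$ is the product of the groups
$\cM_v^\times/\O_v[G]^\times$, for $v\mid6$, modulo global units of the
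maximal order $\cM$. At $3$ the local group is a product of copies of
$\F_9^\times$, each generated by $\epsilon$ placed in one component of $\cM$.
At $2$ its odd part comes from the unit groups of the residue rings $\F_4$
and $\F_4\times\F_4$ of the components. These are generated by $\epsilon$,
and by $\epsilon$ and $\zeta_3$, respectively. Hence $\Cl(\OK[G])$ is a
$2$-group. For $C_6$ the local group at $2$ is $(\F_4^\times)^3$, which has
odd order, so the same calculation gives $\Cl(\OK[C_6])=1$.

Let $c=bu\Theta(f)$ represent a realisable class, as in Theorem \ref{mcc}.
Write $f$ as a product of maps $f_C$, each supported on a subgroup
$C\cong C_6$. The components of $\Theta(f_C)^3$ belong to local homomorphisms
of order at most $2$, almost all unramified. As $K$ has narrow class number
$1$ and its totally positive units are squares, a single global homomorphism
agrees with these on all inertia groups. Therefore
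\[
\Theta(f_C)^3\in\cH(K)\mathbf U\,J(K[C])=\cH(K)\mathbf U,
\]
the equality holding because $\Cl(\OK[C])=1$. So $c^3=b'u'$ with
$b'\in\cH(K)$ and $u'\in\mathbf U$. The homomorphism to which $b'$ belongs is
unramified at all finite places, and so is trivial. Thus $c^3$ has trivial
class, and hence so has $c$. This shows that $K$ is Hilbert-Speiser of type
$G$.

Finally, let $F$ be the completion of $K$ at $2$, and take $N/F$ as in Lemma
\ref{AS}, with group $V\cong C_2\times C_2$. The extension $N(2^{1/3})/F$ has
group $V\times C_3$, and one $C_3$-eigenspace of its valuation ring is
$2^{2/3}\fP^{-2}\cong\fP^2$. Since $\fP\cong\O_F[V]$, this eigenspace is
isomorphic to the maximal ideal $\mathfrak m$ of $\O_F[V]$. If the valuation
ring were free over its associated order, then $\mathfrak m=\cA z$ for some
order $\cA\supseteq\O_F[V]$. From $\cA\mathfrak m\subseteq\O_F[V]$ we get
$\cA\subseteq\O_F[V]+\O_F\Sigma_V/2$, so $\cA/\mathfrak m$ has length at most
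$2$. But all four values of $z$ are divisible by $2$, so $\cA/\cA z$ has
length at least $4$. This contradiction completes the proof of Theorem
\ref{fail}. \qed

\end{document}
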